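# A short proof of the central limit theorems for generalized Ottawa sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main results of Bassetti, Crimaldi and Leisen (2008) are two central limit theorems for the empirical and predictive means of a *generalized Ottawa sequence*. One holds under *stable* convergence, the other under *almost sure conditional* convergence. We derive both from one elementary inequality, proved by differentiating a function of one real variable. No martingale central limit theorem, stopping time or truncation of the variables is used. The fourth moment assumption of the second theorem turns out to be unnecessary. The same inequality gives the central limit theorem for the number of distinct species.

## 1 Introduction

In a *species sampling sequence* $(X_n)_{n\ge1}$, each observation either repeats an earlier one or is drawn afresh from a fixed law $\mu$. The conditional law of $X_{n+1}$ given the past thus has the form
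$$K_{n+1}=\sum_{k=1}^n p_{n,k}\,\delta_{X_k}+r_n\,\mu .\tag{1}$$
See Pitman (1996). Bassetti, Crimaldi and Leisen (2008), henceforth BCL, let the weights depend on a latent process and single out the *generalized Ottawa sequences* (GOS). These include randomly reinforced Pólya urns. They need not be exchangeable, but they are *conditionally identically distributed* (CID) in the sense of Berti, Pratelli and Rigo (2004).

For a bounded Borel function $f$, the empirical mean $M_n^f$ and the predictive mean $V_n^f$ of a GOS have a common limit $V_f$. The two main theorems of BCL, their Theorems 4.1 and 4.3, give mixed Gaussian limits for $\sqrt n(M_n^f-V_n^f)$ and $\sqrt n(V_n^f-V_f)$. The first is deduced from a martingale limit theorem of Crimaldi, Letta and Pratelli (2007), and the second from one of Crimaldi (2009). The more general treatment of Berti, Crimaldi, Pratelli and Rigo (2011) rests on the same two sources. Recent extensions also go through martingale central limit theorems; see, e.g., Battiston and Cappello (2026).

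Most of the difficulty lies in these quoted theorems. The standard way to prove such a result is that of McLeish (1974), who compares $\exp(it\sum Z_j)$ with $\prod(1+itZ_j)$. This product is unbounded. One therefore stops the martingale, proves uniform integrability, controls an expansion valid for small increments, and truncates the random limit variance. See Section 3.2 of Hall and Heyde (1980), and Rootzén (1983) for an approach by time change and truncation.

We replace all these steps with Lemma 6.1. If $s_j$ and $v_j$ are the partial sums of the increments and of their squares, and $u$ is the intended variance, we follow the process
$$\exp\big(is_j-|v_j-u|/2\big).$$
The absolute value keeps it bounded by 1, and its distance from a martingale is estimated path by path by one integral. The resulting bound holds under any conditioning, so it serves for both modes of convergence. The only limit theorems we take for granted in the proofs are martingale convergence and Lévy's continuity theorem.

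We have not found Lemma 6.1 in the literature, but several ingredients are borrowed. The factor $1+ix$ is McLeish's. Comparison with a variance known at the conditioning time, and the use of the Blackwell–Dubins lemma, follow Crimaldi, Letta and Pratelli (2007) and Crimaldi (2009). The martingale decompositions are those of BCL. For other pathwise proofs of martingale results, see Shafer and Vovk (2001), who treat Lindeberg's theorem, and Beiglböck and Siorpaes (2015).

Sections 2 and 3 describe the model, and Section 4 states the two main theorems. Section 5 concerns the number of species. Proofs are in Section 6, and two standard facts on conditioning are proved in the Appendix.

## 2 Prediction rules and the CID property

Let $(X_n)_{n\ge1}$ and $(Y_n)_{n\ge1}$ be random sequences on $(\Omega,\mathcal A,P)$ with values in Polish spaces. For $n\geq0$ put
$$\mathcal F_n=\sigma(X_k,Y_k:k\le n),\qquad \mathcal G_n=\mathcal F_n\vee\sigma(Y_k:k\ge1).$$
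Thus $\mathcal F_n\subset\mathcal G_n$ and $\mathcal F_\infty=\mathcal G_\infty$. Let $X_1^*,\dots,X^*_{L_n}$ be the distinct values among $X_1,\dots,X_n$, in order of appearance, and let $\pi^{(n)}$ be the corresponding partition of $\{1,\dots,n\}$.

Following BCL, $(X_n)$ is a *generalized species sampling sequence* if, for every $n\ge0$:

- the conditional law of $X_{n+1}$ given $\mathcal F_n$ is (1), where $r_0=1$ and the weights are nonnegative measurable functions of $(\pi^{(n)},Y_1,\dots,Y_n)$;
- given $\mathcal F_n$, the variable $X_{n+1}$ is independent of $(Y_k)_{k>n}$.

It follows that $K_{n+1}$ is also the conditional law of $X_{n+1}$ given $\mathcal G_n$.

The sequence is *$\mathcal G$-CID* if, for each $n$, all the $X_k$ with $k>n$ have the same conditional law given $\mathcal G_n$. For completeness we include BCL's criterion for this property, although the later sections do not use it. Write $p^*_{n,j}(\pi)$ for the sum of the $p_{n,k}$ over the $j$-th block of $\pi$, omitting the dependence on the $Y_k$. Let $\pi_{l+}$ be obtained from $\pi^{(n)}$ by putting $n+1$ in block $l$, and $\pi_{\rm new}$ by putting it in a new block.

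**Theorem 2.1** (BCL, Theorem 2.2). *If $\mu$ is diffuse, a generalized species sampling sequence is $\mathcal G$-CID exactly when, for every $n$, almost surely,*
$$p^*_{n,j}(\pi^{(n)})=r_n\,p^*_{n+1,j}(\pi_{\rm new})+\sum_{l=1}^{L_n}p^*_{n,l}(\pi^{(n)})\,p^*_{n+1,j}(\pi_{l+}),\qquad 1\le j\le L_n.\tag{2}$$

## 3 Generalized Ottawa sequences

A GOS is a generalized species sampling sequence whose weights depend only on $Y_1,\dots,Y_n$ and satisfy
$$0<r_n\le r_{n-1},\qquad p_{n,n}=1-\frac{r_n}{r_{n-1}},\qquad p_{n,k}=\frac{r_n}{r_{n-1}}\,p_{n-1,k}\quad(k<n).$$
The law $\mu$ is arbitrary. The variables $Q_n:=1-r_{n+1}/r_n$ lie in $[0,1)$ and are all $\mathcal G_0$-measurable, and
$$K_{n+2}=(1-Q_n)K_{n+1}+Q_n\delta_{X_{n+1}}.$$

For a bounded Borel function $f$, put
$$M_n^f=\frac1n\sum_{k=1}^nf(X_k),\qquad V_n^f=\mathrm E[f(X_{n+1})\mid\mathcal G_n],\qquad \xi_{n+1}=f(X_{n+1})-V_n^f .$$
The $\xi_n$ are bounded $\mathcal G$-martingale differences, and the recursion gives
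$$V^f_{n+1}-V^f_n=Q_n\,\xi_{n+1}.\tag{3}$$
So $(V_n^f)$ is a bounded $\mathcal G$-martingale and has an almost sure limit $V_f$. Applying this to $f^2$ as well,
$$\sigma_n^2:=\mathrm E[\xi_{n+1}^2\mid\mathcal G_n]=V_n^{f^2}-(V_n^f)^2\longrightarrow V_{f^2}-V_f^2\quad\text{a.s.}\tag{4}$$

**Example 3.1.** For $\theta>0$ and positive $Y_k$, the choice $r_n=\theta/(\theta+Y_1+\dots+Y_n)$ gives the randomly reinforced Blackwell–MacQueen urn. Here $Q_{n-1}=Y_n/(\theta+Y_1+\dots+Y_n)$. ◇

## 4 Convergence results for a GOS

For a finite random variable $U\ge0$, let $\mathcal N(0,U)$ be the centered Gaussian law with random variance $U$, where $\mathcal N(0,0)=\delta_0$. Write $\mathcal N(0,U)(g)$ for the integral of $g$ under this law.

Real random variables $T_n$ converge to $\mathcal N(0,U)$ *$\mathcal A$-stably* if
$$\mathrm E[W g(T_n)]\to\mathrm E[W\,\mathcal N(0,U)(g)]$$
for every bounded continuous $g$ and every bounded random variable $W$. By uniform approximation, indicators $W$ suffice. The convergence is *almost sure conditional* with respect to a filtration $(\mathcal H_n)$ if $\mathrm E[g(T_n)\mid\mathcal H_n]\to\mathcal N(0,U)(g)$ a.s. for every such $g$.

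In both theorems, $(X_n)$ is a GOS and $f$ is a bounded Borel function.

**Theorem 4.1** (BCL, Theorem 4.1). *Put $S_n=\sqrt n(M_n^f-V_n^f)$ and*
$$Z_{n,j}=\frac{f(X_j)-jV_j^f+(j-1)V^f_{j-1}}{\sqrt n},\qquad U_n=\sum_{j=1}^nZ_{n,j}^2,\qquad Z_n^*=\max_{j\le n}|Z_{n,j}|.$$
*Assume that*

*(a) $U_n$ converges in probability to a real random variable $U_f$;*

*(b) $\mathrm E[Z_n^*]\to0$.*

*Then $S_n\to\mathcal N(0,U_f)$ $\mathcal A$-stably. Both assumptions hold if $U_n\to U_f$ a.s. and $\sup_n\mathrm E[S_n^2]<\infty$.*

**Theorem 4.2** (BCL, Theorem 4.3, with one assumption removed). *Put $W_n=\sqrt n(V_n^f-V_f)$. Assume that*
$$H_n:=n\sum_{k\ge n}Q_k^2\longrightarrow H\quad\text{a.s.}\tag{5}$$
*for a finite random variable $H\ge0$. Then*
$$W_n\longrightarrow\mathcal N\big(0,H(V_{f^2}-V_f^2)\big)$$
*in the almost sure conditional sense with respect to both $(\mathcal G_n)$ and $(\mathcal F_n)$, and also $\mathcal A$-stably.*

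BCL also assume $\sum_kk^2\,\mathrm E[Q_k^4]<\infty$. The next example shows that this does not follow from (5).

**Example 4.3.** In Example 3.1, let the $Y_k$ be i.i.d. with $a=\mathrm E[Y_1]$ and $b=\mathrm E[Y_1^2]<\infty$. By the strong law, $Q_{k-1}\sim Y_k/(ak)$ and $B_k:=Y_1^2+\dots+Y_k^2\sim bk$ a.s. Summation by parts gives
$$n\sum_{k>n}\frac{Y_k^2}{k^2}=n\sum_{k>n}B_k\Big(\frac1{k^2}-\frac1{(k+1)^2}\Big)-\frac{nB_n}{(n+1)^2}\longrightarrow 2b-b=b .$$
So Theorem 4.2 applies with $H=b/a^2$.

On the other hand, $Q_k\ge1/(1+2a)$ whenever $Y_{k+1}>k$ and $\theta+Y_1+\dots+Y_k\le2ak$. Hence $\mathrm E[Q_k^4]\ge c\,P(Y_1>k)$ for some $c>0$ and all large $k$. The additional assumption therefore fails when $\mathrm E[Y_1^3]=\infty$. ◇

## 5 Random partition induced by a GOS

Our method also applies to the number $L_n$ of species seen up to time $n$.

**Theorem 5.1** (BCL, Theorem 5.4). *Consider a GOS with $\mu$ diffuse. Assume that $h_n^{-1}\sum_{j=1}^nr_j(1-r_j)\to\Lambda$ a.s., for constants $h_n\uparrow\infty$ and a finite random variable $\Lambda$. Then*
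$$T_n:=\frac{L_n-\sum_{j=1}^{n-1}r_j}{\sqrt{h_n}}\longrightarrow\mathcal N(0,\Lambda)\qquad\mathcal A\text{-stably.}$$

## 6 Proofs

### 6.1 Proof of Theorem 2.1

This is BCL's computation, carried out directly on blocks. By the tower property, the sequence is $\mathcal G$-CID exactly when, for every $n$, the conditional law of $X_{n+2}$ given $\mathcal G_n$ is $K_{n+1}$.

Given $\mathcal G_n$, all the $Y_k$ are known. The next partition is $\pi_{l+}$ with probability $p^*_{n,l}(\pi^{(n)})$. It is $\pi_{\rm new}$ with probability $r_n$, and in that case $X_{n+1}$ has law $\mu$. Averaging $K_{n+2}$ over these cases, the conditional law of $X_{n+2}$ is
$$\sum_{j\le L_n}c_j\delta_{X_j^*}+\Big(1-\sum_{j\le L_n}c_j\Big)\mu,$$
where $c_j$ is the right side of (2). Since $\mu$ has no atoms, this equals $K_{n+1}$ exactly when (2) holds. ∎

### 6.2 Proofs of Section 4

Both theorems come from the following inequality.

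**Lemma 6.1.** *Let $(Z_j)_{j\ge1}$ be a finite or infinite sequence of real martingale differences for a filtration $(\mathcal H_j)_{j\ge0}$. Assume that $S=\sum_jZ_j$ and $U=\sum_jZ_j^2$ converge a.s., and put $Z^*=\sup_j|Z_j|$. Then, for every finite $\mathcal H_0$-measurable $u\ge0$ and every real $t$, almost surely,*
$$\Big|\mathrm E[e^{itS}\mid\mathcal H_0]-e^{-t^2u/2}\Big|\le\mathrm E\Big[\,2|t|Z^*+3\min\big(1,\,t^2|U-u|\big)\,\Big|\,\mathcal H_0\Big].$$

**Proof.** Replacing $Z_j$ by $tZ_j$ and $u$ by $t^2u$, we may take $t=1$. Fix a sample point and put
$$s_j=\sum_{k\le j}Z_k,\qquad v_j=\sum_{k\le j}Z_k^2,\qquad\psi(v)=e^{-|v-u|/2},\qquad\Phi_j=e^{is_j}\psi(v_j).$$
For fixed $j$, the function $\gamma(x)=(1+ix)e^{-ix}\psi(v_j-x^2)$ is continuous and piecewise $C^1$. It satisfies
$$\Phi_j-\Phi_{j-1}-i\Phi_{j-1}Z_j=e^{is_j}\big(\gamma(0)-\gamma(Z_j)\big),\qquad\gamma'(x)=2xe^{-ix}\big(\tfrac12\psi-\psi'-ix\psi'\big),$$
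where $\psi$ and $\psi'$ are evaluated at $v_j-x^2$. Integrating $|\gamma'|$ between $0$ and $Z_j$, with the substitution $v=v_j-x^2$, we get
$$|\Phi_j-\Phi_{j-1}-i\Phi_{j-1}Z_j|\le\int_{v_{j-1}}^{v_j}\Big(\big|\tfrac12\psi-\psi'\big|+Z^*|\psi'|\Big)\,dv .$$

Sum over $j\le N$. The function $\frac12\psi-\psi'$ vanishes for $v<u$ and equals $-2\psi'\geq0$ for $v>u$. Its integral over $[0,v_N]$ is thus at most $2(1-\psi(v_N))$. Moreover,
$$\int_{\mathbb R}|\psi'|\,dv=2,\qquad\Phi_0=e^{-u/2},\qquad|e^{is_N}-\Phi_N|=1-\psi(v_N).$$
Therefore
$$\Big|e^{is_N}-e^{-u/2}-i\sum_{j\le N}\Phi_{j-1}Z_j\Big|\le2Z^*+3\big(1-\psi(v_N)\big)\le2Z^*+3\min(1,|v_N-u|).$$
Each $\Phi_{j-1}$ is $\mathcal H_{j-1}$-measurable and bounded by 1, so the sum on the left has conditional mean zero given $\mathcal H_0$. Take conditional expectations. For an infinite sequence, then let $N\to\infty$ by bounded convergence. ∎

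**Proof of Theorem 4.1.** By (3),
$$Z_{n,j}=D_j/\sqrt n,\qquad D_j:=(1-jQ_{j-1})\,\xi_j .$$
(The plus sign in BCL's version of this formula is a misprint.) So the $Z_{n,j}$, $j\le n$, are $\mathcal G$-martingale differences. By their definition, their sum telescopes to $S_n$.

Let $m=\lfloor n^{1/3}\rfloor$. The first $m$ terms are negligible, because
$$\sum_{j\le m}|Z_{n,j}|\le m\sqrt{m/n}\;Z_m^*\le Z_m^*,\qquad\text{and so}\qquad\sum_{j\le m}Z_{n,j}^2\le(Z_m^*)^2 .$$
Apply Lemma 6.1 to the remaining terms, with $\mathcal H_0=\mathcal G_m$ and $u=U_m$. This gives
$$\mathrm E\Big|\mathrm E[e^{itS_n}\mid\mathcal G_m]-e^{-t^2U_m/2}\Big|\le|t|\,\mathrm E[Z_m^*+2Z_n^*]+3\,\mathrm E\Big[\min\big(1,\;t^2|U_n-U_m|+t^2(Z_m^*)^2\big)\Big].$$
The right side tends to 0 by (a) and (b). Hence $\mathrm E[e^{itS_n}\mid\mathcal G_m]\to e^{-t^2U_f/2}$ in probability, and Lemma A.1 gives stable convergence.

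The last assertion is checked as in BCL. If $U_n\to U_f$ a.s., then $D_n^2/n=U_n-\frac{n-1}nU_{n-1}\to0$, so $(Z_n^*)^2=\max_{j\le n}D_j^2/n\to0$ a.s. If also $\sup_n\mathrm E[S_n^2]<\infty$, then $\mathrm E[(Z_n^*)^2]\le\mathrm E[U_n]=\mathrm E[S_n^2]$ is bounded, and (b) follows. ∎

**Proof of Theorem 4.2.** After an affine change of $f$, we may assume $0\le f\le1$, so that $|\xi_k|\le1$. Put
$$\varepsilon_n=\sup_{k\ge n}\sqrt k\,Q_k,\qquad d_n=\mathrm E\Big[\sup_{k\ge n}|\sigma_k^2-\sigma_n^2|\,\Big|\,\mathcal G_n\Big].$$
Since $kQ_k^2=H_k-\frac k{k+1}H_{k+1}$, assumption (5) gives $\varepsilon_n\to0$ a.s. By (4) and Lemma A.2, $d_n\to0$ a.s. Note that $H_n$ and $\varepsilon_n$ are finite a.s. and $\mathcal G_0$-measurable.

By (3), $W_n=-\sqrt n\sum_{k\ge n}Q_k\xi_{k+1}$. Apply Lemma 6.1 to this series, with $\mathcal H_0=\mathcal G_n$ and $u=H_n\sigma_n^2$. Here $Z^*\le\varepsilon_n$ and
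$$U-u=n\sum_{k\ge n}Q_k^2(\xi_{k+1}^2-\sigma_k^2)+n\sum_{k\ge n}Q_k^2(\sigma_k^2-\sigma_n^2).$$
The first term is a sum of martingale differences bounded by $nQ_k^2$. By orthogonality and Fatou's lemma, its second moment given $\mathcal G_n$ is at most $n^2\sum_{k\ge n}Q_k^4\le\varepsilon_n^2H_n$. The absolute value of the second term has conditional mean at most $H_nd_n$. Thus
$$\Big|\mathrm E[e^{itW_n}\mid\mathcal G_n]-e^{-t^2H_n\sigma_n^2/2}\Big|\le2|t|\varepsilon_n+3t^2\big(\varepsilon_n\sqrt{H_n}+H_nd_n\big).\tag{6}$$

Compute the left side with a regular conditional law of $W_n$ given $\mathcal G_n$. Outside one null set, (6) holds for all $n$ and all rational $t$, hence for all real $t$ by continuity. Almost surely, the right side tends to 0 for every $t$, and $H_n\sigma_n^2\to H(V_{f^2}-V_f^2)$. Lévy's continuity theorem, applied at each such sample point, proves the assertion for $(\mathcal G_n)$.

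For $(\mathcal F_n)$, apply Lemma A.2 to $\eta_n=\mathrm E[g(W_n)\mid\mathcal G_n]$, using $\mathcal F_n\subset\mathcal G_n$ and $\mathcal F_\infty=\mathcal G_\infty$. Stable convergence follows from Lemma A.1 with $m_n=n$. ∎

### 6.3 Proof of Theorem 5.1

Since $\mu$ is diffuse, $L_{j+1}-L_j$ is Bernoulli with parameter $r_j$ given $\mathcal G_j$. For large $n$, let $m=\min(n,\lfloor h_n^{1/4}\rfloor)$. Apply Lemma 6.1 to the differences $(L_{j+1}-L_j-r_j)/\sqrt{h_n}$, $m\le j\le n$, with
$$\mathcal H_0=\mathcal G_m,\qquad u=\frac1{h_n}\sum_{j=m}^nr_j(1-r_j).$$
We have $|T_n-S|\le(m+1)/\sqrt{h_n}$ and $Z^*\le1/\sqrt{h_n}$. Also, $U-u$ is a sum of martingale differences whose conditional variances are at most $r_j(1-r_j)/h_n^2$, so $\mathrm E[(U-u)^2\mid\mathcal G_m]\le u/h_n$. Hence
$$\Big|\mathrm E[e^{itT_n}\mid\mathcal G_m]-e^{-t^2u/2}\Big|\le\frac{|t|(m+3)+3t^2\sqrt u}{\sqrt{h_n}} .$$
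As $n\to\infty$, almost surely $u\to\Lambda$ and the right side tends to 0. Lemma A.1 completes the proof. ∎

## A Appendix

Both facts below are known. For the first, see Crimaldi, Letta and Pratelli (2007). The second is due to Blackwell and Dubins (1962).

**Lemma A.1.** *Let the real random variables $T_n$ be $\mathcal G_\infty$-measurable, let $U\geq0$ be finite, and let $m_n\to\infty$. If $\mathrm E[e^{itT_n}\mid\mathcal G_{m_n}]\to e^{-t^2U/2}$ in probability for every $t$, then $T_n\to\mathcal N(0,U)$ $\mathcal A$-stably.*

**Proof.** Let $A\in\mathcal A$ with $P(A)>0$. Since $P(A\mid\mathcal G_{m_n})\to P(A\mid\mathcal G_\infty)$ in $L^1$,
$$\begin{aligned}\mathrm E[I_Ae^{itT_n}]&=\mathrm E\big[P(A\mid\mathcal G_{m_n})\,e^{itT_n}\big]+o(1)\\&=\mathrm E\big[I_A\,\mathrm E[e^{itT_n}\mid\mathcal G_{m_n}]\big]+o(1)\longrightarrow\mathrm E[I_Ae^{-t^2U/2}].\end{aligned}$$
Apply Lévy's continuity theorem under $P(\cdot\mid A)$. ∎

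**Lemma A.2.** *Let $(\mathcal H_n)$ be a filtration. If uniformly bounded variables $\eta_n$ converge a.s. to an $\mathcal H_\infty$-measurable $\eta$, then $\mathrm E[\eta_n\mid\mathcal H_n]\to\eta$ a.s.*

**Proof.** Put $\zeta_k=\sup_{n\ge k}|\eta_n-\eta|$. By martingale convergence, for every $k$,
$$\limsup_n\big|\mathrm E[\eta_n\mid\mathcal H_n]-\eta\big|\le\mathrm E[\zeta_k\mid\mathcal H_\infty]\quad\text{a.s.}$$
The right side decreases to 0 a.s. as $k\to\infty$. ∎
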